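\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xcolor}
\usepackage[parfill]{parskip}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\mad}{mad}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\new}[1]{\textcolor{red}{#1}}

\title{$2$-distance $(\Delta+1)$-coloring of sparse graphs:\\ the density threshold for every girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $2$-distance coloring, vertices joined by a path with one or two edges get different colors, so a graph of maximum degree $\Delta$ needs at least $\Delta+1$ colors. We prove that $\Delta+1$ colors suffice, even from lists, for graphs of girth at least $7$ and maximum average degree at most $4-C\ln\Delta/\Delta$. The previously known threshold was $3$. We also show that no condition on the girth can raise the threshold above $4$, so it is now determined for every girth. The same argument shows that girth $7$ and large $\Delta$ give $\Delta+1$ colors in every proper minor-closed class. It also shows that the bound $\Delta+2$, known for planar graphs with large $\Delta$ and no $4$-cycles, is the case $s=3$ of a sharp bound $\Delta+s-1$ for graphs excluding a $K_{s,\ell}$ minor. The proof uses random reservations of colors in place of reducible configurations.
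\end{abstract}

\section{Introduction}

All graphs are finite and simple, and the graph $G$ to be colored has maximum degree $\Delta\geq 2$. A \emph{$2$-distance coloring} of $G$ gives different colors to any two vertices at distance $1$ or $2$. The least number of colors in such a coloring is denoted by $\chi^2(G)$. The list version $\chi^2_L(G)$ is the least $k$ such that, whenever each vertex is given a list of $k$ colors, a $2$-distance coloring can be chosen from the lists. The colors in a closed neighborhood are pairwise distinct, and the greedy algorithm meets at most $\Delta^2$ constraints at each vertex. Hence
\[\Delta+1\leq\chi^2(G)\leq\chi^2_L(G)\leq\Delta^2+1.\]

A central question on $2$-distance coloring is how sparse a graph must be for the lower bound to be attained; see the survey \cite{survey}. Sparsity is usually measured by the \emph{girth} $g(G)$, which is the minimum length of a cycle, or by the \emph{maximum average degree} $\mad(G)$, which is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$.

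Planarity alone does not suffice. Wegner \cite{wegner} found planar graphs with $\chi^2=\lfloor 3\Delta/2\rfloor+1$ and conjectured that they are extremal for $\Delta\geq 8$. This was proved asymptotically by Havet \textit{et al.} \cite{havet}, and very recently for all large $\Delta$ by Lu and Wang \cite{luwang}. Wegner's graphs contain many $4$-cycles, which suggested the following.

\begin{conjecture}[Wang and Lih \cite{wanglih}]\label{conj}
Planar graphs of girth at least $5$ and sufficiently large maximum degree satisfy $\chi^2=\Delta+1$.
\end{conjecture}

Borodin \textit{et al.} \cite{bgint} proved this statement for girth at least $7$, and gave counterexamples of girth $6$ with arbitrarily large $\Delta$. For large $\Delta$, one more color is enough for planar graphs of girth $6$ (Dvo\v{r}\'ak \textit{et al.} \cite{dkns}), of girth $5$ (Bonamy, Cranston and Postle \cite{bcp}), and more generally without $4$-cycles (Choi, Cranston and Pierron \cite{ccp}). The usual route from planar graphs to general graphs goes through the next consequence of Euler's formula.

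\begin{proposition}[Folklore]\label{euler}
A planar graph of girth at least $g$ has maximum average degree less than $\frac{2g}{g-2}$.
\end{proposition}

For instance, La and Montassier \cite{lm} used the potential method to obtain $\chi^2=\Delta+1$ when $\mad<\frac{18}{7}$ and $\Delta\geq 7$. Bonamy, L\'ev\^eque and Pinlou \cite{blp} obtained $\chi^2_L=\Delta+1$ when $\mad\leq 3-\varepsilon$ and $\Delta$ is large in terms of $\varepsilon$. Table~\ref{table} collects the bounds for large $\Delta$, together with those proved here.

\begin{table}[ht]
\centering
\begin{tabular}{||l||c|c||}
\hline
Class & no $4$-cycles & girth at least $7$\\
\hline\hline
planar & $\Delta+2$ \cite{ccp} & $\Delta+1$ \cite{bgint,blp}\\
\hline
$\mad\leq 3-\varepsilon$ & $\Delta+1$ \cite{blp} & $\Delta+1$ \cite{blp}\\
\hline
$\mad\leq 4-\varepsilon$ & $\Delta+O(1/\varepsilon)$ \cite{blp0} & \new{$\Delta+1$}\\
\hline
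embeddable in a fixed surface & \new{$\Delta+2$} & \new{$\Delta+1$}\\
\hline
no $K_n$ minor, $n\geq 4$ & \new{$\Delta+n-2$} & \new{$\Delta+1$}\\
\hline
no $K_{s,\ell}$ minor, $\ell\geq s\geq 3$ & \new{$\Delta+s-1$} & \new{$\Delta+1$}\\
\hline
\end{tabular}
\caption{Upper bounds on $\chi^2_L$ for large $\Delta$. The entries in red follow from our results and are all sharp.}
\label{table}
\end{table}

We ask how far results of this kind can go. Let $M(g)$ be the supremum of the numbers $m$ such that all graphs with girth at least $g$, $\mad\leq m$ and sufficiently large maximum degree satisfy $\chi^2=\Delta+1$. The theorem of \cite{blp} gives $M(g)\geq 3$ for every $g$. By Proposition~\ref{euler} and the examples of girth $6$, equality holds for $g\leq 6$. For $g\geq 7$, we know of no earlier lower bound better than $3$.

The known proofs of $\chi^2=\Delta+1$ delete a configuration, color the rest of the graph, and extend the coloring. The extension can fail when many different vertices around a $\Delta$-vertex happen to share a color. The potential method of \cite{lm} prevents some of these coincidences by adding edges and paths before the induction is applied. We prevent them by a random choice made in advance. Each vertex \emph{reserves} about $200\ln\Delta$ colors and will use one of them. We then color whole neighborhoods one after the other with Hall's theorem.

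Sampling short sublists is the idea behind palette sparsification \cite{ack}. Viewing a graph as disjoint cliques plus a sparse remainder comes from strong coloring \cite{alon}. In our setting the cliques overlap, the remainder may have degree much larger than $\Delta$, and there is no spare color.

Our main theorem has an upper bound and a matching construction.

\begin{theorem}\label{main}
There is an absolute constant $C$ for which the following holds.
\begin{itemize}
\item[(i)] If $g(G)\geq 7$ and $\mad(G)\leq 4-\frac{C\ln\Delta}{\Delta}$, then $\chi^2_L(G)=\Delta+1$.
\item[(ii)] For all $g$ and all $\Delta\geq 3$, there is a graph $G$ of maximum degree $\Delta$ with $g(G)\geq g$, $\mad(G)\leq 4-\frac{6}{\Delta+1}$ and $\chi^2(G)\geq\Delta+2$.
\end{itemize}
\end{theorem}

\begin{corollary}
We have $M(g)=4$ for every $g\geq 7$. The same threshold holds for list coloring.
\end{corollary}

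The graphs in (ii) are essentially subdivisions of dense graphs. When such subgraphs are excluded, any bound on the maximum average degree will do. The \emph{$1$-subdivision} of a graph is obtained by subdividing each edge once. We call $G$ \emph{$m$-sparse} if $\mad(G)\leq m$ and every graph whose $1$-subdivision is a subgraph of $G$ has average degree at most $m$. By Mader's theorem \cite{mader}, graphs with no subdivision of $K_n$ have average degree bounded in terms of $n$, so they are $m$-sparse for some $m=m(n)$. The next theorem therefore applies to every proper minor-closed class. It also applies to every class of bounded expansion.

\begin{theorem}\label{sparse}
For every $m$ there is $\Delta_0$ such that every $m$-sparse graph $G$ with $g(G)\geq 7$ and $\Delta\geq\Delta_0$ satisfies $\chi^2_L(G)=\Delta+1$.
\end{theorem}

Below girth $7$, the additive constant depends on the excluded minor, and we determine it. The \emph{codegree} of $G$ is the largest number of common neighbors of two distinct vertices. Graphs without $4$-cycles have codegree at most $1$.

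\begin{theorem}\label{minor}
For all integers $\ell\geq s\geq 3$ and every $0<\varepsilon\leq 1$, there is $\Delta_0$ such that every $K_{s,\ell}$-minor-free graph $G$ with $\Delta\geq\Delta_0$ and codegree at most $\Delta^{1-\varepsilon}$ satisfies $\chi^2_L(G)\leq\Delta+s-1$. This bound is attained, already for $\chi^2$, by graphs of girth $5$.
\end{theorem}

The graph $K_{3,2\gamma+3}$ does not embed in a surface of Euler genus $\gamma$, and $K_{n-1,n-1}$ has a $K_n$ minor. This gives the following.

\begin{corollary}\label{surfaces}
Among graphs with codegree at most $\Delta^{1-\varepsilon}$ and sufficiently large $\Delta$, those embeddable in a fixed surface satisfy $\chi^2_L\leq\Delta+2$, and those with no $K_n$ minor ($n\geq 4$ fixed) satisfy $\chi^2_L\leq\Delta+n-2$.
\end{corollary}

Even for planar graphs, this extends the list coloring theorems of \cite{bcp,ccp} from codegree $1$ to almost linear codegree. Our constants are large, so we obtain nothing for small degrees such as the case $\Delta=7$ of \cite{lm}. We also do not know whether the factor $\ln\Delta$ can be removed from Theorem~\ref{main}(i).

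All our upper bounds come from one statement, which needs two definitions. For $B\subseteq V(G)$ and $x\in V(G)$, let $n_B(x)=|N[x]\cap B|$, where $N[x]$ is the closed neighborhood of $x$. Set
\[\sigma(B)=\sum_{x\,:\,n_B(x)\geq 2}n_B(x)\qquad\text{and}\qquad\tau(G)=\max_{B\neq\emptyset}\frac{\sigma(B)}{|B|}.\]
We call $\tau(G)$ the \emph{overlap density} of $G$. It measures how much the closed neighborhoods of a set of vertices can overlap on average, and is a relative of the arrangeability of Chen and Schelp \cite{cs}.

A vertex \emph{sees} the vertices at distance $1$ or $2$ from it. For a real $\theta\geq 1$, a vertex $w$ is \emph{$\theta$-heavy for $u$} if $w\notin N[u]$ and more than $\theta$ neighbors of $u$ see $w$. We write $H_u$ for the set of these vertices $w$.

\begin{theorem}\label{tech}
For every integer $h\geq 0$ there is $k_0$ with the following property. Let $c$ be an integer with $0\leq c\leq h$, and let $q\geq 0$ and $\theta\geq 1$. Let $G$ be a graph such that $k:=\Delta+1+c\geq k_0$ and, for every vertex $u$,
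\begin{itemize}
\item[(a)] $|H_u|\leq h$, and
\item[(b)] at most $q$ neighbors of $u$ see more than $c$ vertices of $H_u$.
\end{itemize}
Put $p=\frac{200\ln k}{k}$ and $t=3\mad(G)\,(\tau(G)+2h+q+1)$. If
\begin{equation}\label{condition}
8tp\,e^{p\theta}\leq 1,
\end{equation}
then $\chi^2_L(G)\leq k$.
\end{theorem}

Section~\ref{sec2} bounds the overlap density of sparse graphs. Section~\ref{sec3} proves Theorem~\ref{tech}. Section~\ref{sec4} deduces the other theorems and gives the constructions.

\section{Elementary bounds on the overlap density}\label{sec2}

Since $G$ has an edge, $\mad(G)\geq 1$. Taking for $B$ the two ends of an edge shows that $\tau(G)\geq 2$.

Let $B\subseteq V(G)$ be nonempty, and let $Y$ be the set of vertices outside $B$ with at least two neighbors in $B$. Write $e(B)$ for the number of edges inside $B$, and $e(B,Y)$ for the number of edges between $B$ and $Y$. Separating the contributions of $B$ and $Y$ gives
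\begin{equation}\label{sigma}
\sigma(B)\leq |B|+2e(B)+e(B,Y).
\end{equation}

\begin{lemma}\label{taumad}
If $\mad(G)\leq 4-\varepsilon$ with $\varepsilon>0$, then $\tau(G)\leq 5+8/\varepsilon$.
\end{lemma}

\begin{proof}
We have $|Y|\leq e(B,Y)/2$. The bound on the average degree of $G[B\cup Y]$ thus gives
\[e(B)+e(B,Y)\leq\Bigl(2-\frac{\varepsilon}{2}\Bigr)(|B|+|Y|)\leq 2|B|+\Bigl(1-\frac{\varepsilon}{4}\Bigr)e(B,Y).\]
So $e(B)\leq 2|B|$ and $e(B,Y)\leq 8|B|/\varepsilon$. We conclude by \eqref{sigma}.
\end{proof}

\begin{lemma}\label{tausparse}
If $G$ is $m$-sparse and has codegree at most $r$, then $\tau(G)\leq 1+m+rm^2/2$.
\end{lemma}

\begin{proof}
Let each vertex of $Y$ select a pair of its neighbors in $B$. The selected pairs are the edges of a simple graph on $B$ whose $1$-subdivision is a subgraph of $G$. Hence there are at most $m|B|/2$ such pairs. Each is selected at most $r$ times, so $|Y|\leq rm|B|/2$. By \eqref{sigma} and $\mad(G)\leq m$, we have $\sigma(B)\leq |B|+m(|B|+|Y|)$, and the bound follows.
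\end{proof}

\section{Proof of Theorem~\ref{tech}}\label{sec3}

\paragraph{Notations and tools.}
Fix $G$ and the parameters as in Theorem~\ref{tech}. Throughout, $k$ is sufficiently large in terms of $h$ only. Each vertex $v$ has a list $L(v)$ of exactly $k$ colors. We write $\tau=\tau(G)$ and $t_0=\tau+2h+q+1$, so that $t=3\mad(G)\,t_0$. Besides Hall's theorem, we use four classical results.
\begin{itemize}
\item \emph{Hakimi's theorem} \cite{hakimi}. If every vertex set $B$ of a graph spans at most $\lambda|B|$ edges, then the graph has an orientation with all outdegrees at most $\lceil\lambda\rceil$.
\item \emph{Finner's inequality} \cite{finner}. Let $f_1,\dots,f_j$ be nonnegative functions of a finite family of independent random variables. If each variable is an argument of at most $\theta$ of the functions, where $\theta\geq 1$, then $\EE\bigl[\prod_i f_i\bigr]\leq\prod_i\EE[f_i^{\theta}]^{1/\theta}$.
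\item \emph{Chernoff's bound} \cite{as}. A binomial random variable with mean $\lambda$ exceeds $2\lambda$ with probability at most $e^{-\lambda/3}$.
\item \emph{The Local Lemma} \cite{as}. Consider finitely many events of probability at most $\pi$. Suppose that each is mutually independent of all but at most $D$ of the events, itself included. If $e\pi D\leq 1$, then with positive probability none of them occurs.
\end{itemize}

\subsection{Structural properties of $G$}

For each vertex $u$, let $Q_u=N[u]\cup H_u$.

\begin{lemma}\label{order}
There is a linear order $\prec$ on $V(G)$ such that $\bigl|Q_u\cap\bigcup_{v\prec u}Q_v\bigr|\leq\tau+2h$ for every $u$.
\end{lemma}

\begin{proof}
Let $B\subseteq V(G)$ be nonempty. For a vertex $x$, let $b(x)$ be the number of $u\in B$ with $x\in H_u$. Then $x$ lies in exactly $n_B(x)+b(x)$ of the sets $Q_u$ with $u\in B$. If this number is at least $2$, then either $n_B(x)\geq 2$, or $n_B(x)\leq 1\leq b(x)$. Using (a), we get
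\[\sum_{u\in B}\Bigl|Q_u\cap\bigcup_{v\in B\setminus\{u\}}Q_v\Bigr|=\sum_{x\,:\,n_B(x)+b(x)\geq 2}\bigl(n_B(x)+b(x)\bigr)\leq\sigma(B)+2\sum_x b(x)\leq(\tau+2h)|B|.\]
So some $u\in B$ contributes at most $\tau+2h$ to the first sum. Starting with $B=V(G)$, we place such a vertex last in $B$ and repeat with $B\setminus\{u\}$.
\end{proof}

The sets $Z_u=Q_u\setminus\bigcup_{v\prec u}Q_v$ are pairwise disjoint and cover $V(G)$. Let $P_u$ be the set of vertices of $Z_u\cap N(u)$ that see at most $c$ vertices of $H_u$, and let $A_u=N[u]\setminus P_u$. Then $Q_u$ is the disjoint union of $P_u$, $A_u$ and $H_u$. By Lemma~\ref{order} and (b),
\begin{equation}\label{Au}
|A_u|\leq t_0.
\end{equation}

\begin{definition}[Blocks]
We partition $V(G)$ into a sequence of \emph{blocks} by going through the vertices $u$ in the order $\prec$. First, each $x\in Z_u\setminus P_u$ forms a \emph{trivial block} $\{x\}$ with \emph{center} $x$. Then $P_u$, if it is nonempty, forms a \emph{main block} with center $u$.
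\end{definition}

Let $F$ be the graph on $V(G)$ in which two distinct vertices are adjacent when some $A_u$ contains both. Vertices that are adjacent in $F$ see each other in $G$.

\begin{lemma}\label{orient}
The graph $F$ has an orientation with all outdegrees at most $t$.
\end{lemma}

\begin{proof}
By Hakimi's theorem, we can orient $G$ with outdegrees at most $d=\lceil\mad(G)/2\rceil$. Note that $1\leq d\leq\mad(G)$. Let $B\subseteq V(G)$. For each edge of $F[B]$, choose a \emph{witness} $u$ such that $A_u$ contains both ends.

First count the edges with an end $x$ that equals the witness or has it as an outneighbor. Each $x\in B$ has at most $d+1$ possible witnesses of this kind. By \eqref{Au}, there are at most $(d+1)t_0|B|$ such edges.

For every other edge, both ends are outneighbors of the witness $u$, so $n_B(u)\geq 2$. As $u$ has at most $\min\{d,n_B(u)\}$ outneighbors in $B$, it witnesses at most $d\,n_B(u)/2$ such edges. There are thus at most $d\,\sigma(B)/2\leq d\,t_0|B|/2$ of them.

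In total, $F[B]$ has at most $\frac52 d\,t_0|B|$ edges. Since $d\,t_0\geq 2$, we have $\lceil\frac52 d\,t_0\rceil\leq 3d\,t_0\leq t$, and Hakimi's theorem applies.
\end{proof}

Fix such an orientation, and let $N^+_F(x)$ be the set of outneighbors of $x$. To a block $P$ and a vertex $x\in P$ we attach the following sets.
\begin{itemize}
\item If $P$ is the main block $P_u$, then $A(P)=A_u$ and $H(P)=H_u$. Moreover, $H(x)$ is the set of vertices of $H_u$ that $x$ sees, and $O(x)=N^+_F(x)\setminus Q_u$.
\item If $P$ is trivial, then $A(P)=H(P)=H(x)=\emptyset$ and $O(x)=N^+_F(x)$.
\end{itemize}
Finally, let $D(P)=P\cup A(P)\cup H(P)\cup\bigcup_{x\in P}O(x)$.

\begin{lemma}\label{blocks}
Every block $P$ has the following properties.
\begin{itemize}
\item[(B1)] The vertices of $A(P)\cup H(P)$ lie in blocks that precede $P$.
\item[(B2)] We have $|P|+|A(P)|\leq k-c$, $|A(P)|\leq t$ and $|H(P)|\leq h$. For $x\in P$, we have $|H(x)|\leq c$ and $|O(x)|\leq t$.
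\item[(B3)] The sets $O(x)$ with $x\in P$ avoid $P\cup A(P)\cup H(P)$, and no vertex lies in more than $\theta$ of them.
\item[(B4)] At most $2k^6$ blocks $P'$ satisfy $D(P)\cap D(P')\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Every vertex of $Q_u\setminus P_u$ is placed in a block before $P_u$, which gives (B1). Property (B2) follows from $|N[u]|\leq\Delta+1=k-c$, from \eqref{Au} and (a), from the definition of $P_u$, and from Lemma~\ref{orient}.

Property (B3) is clear for trivial blocks, as $\theta\geq 1$. Let $P=P_u$ and $w\in O(x)$ with $x\in P$. Then $x$ is a neighbor of $u$ that sees $w$. Since $w\notin Q_u$, the vertex $w$ is outside $N[u]$ and is not $\theta$-heavy for $u$. So there are at most $\theta$ such vertices $x$.

For (B4), note that $D(P)$ lies within distance $3$ of the center of $P$. At most $(\Delta+1)^6\leq k^6$ vertices are within distance $6$ of that center, and each vertex is the center of at most two blocks.
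\end{proof}

\begin{lemma}\label{valid}
Let $\phi$ assign a color to each vertex. Suppose that, for every block $P$ and every $x\in P$, no other vertex of $P\cup A(P)\cup H(x)\cup O(x)$ has color $\phi(x)$. Then $\phi$ is a $2$-distance coloring.
\end{lemma}

\begin{proof}
Let $x$ and $w$ see each other, so that $x,w\in N[y]=P_y\cup A_y$ for some $y$. If one of them lies in $P_y$, then the hypothesis for $P_y$ gives $\phi(x)\neq\phi(w)$. Otherwise $xw$ is an edge of $F$, say with $w\in N^+_F(x)$. If $w\in O(x)$, we are done. If not, then $x$ lies in a main block $P_u$ and $w\in Q_u$. As $x$ sees $w$, we have $w\in P_u\cup A_u\cup H(x)$, and again $\phi(x)\neq\phi(w)$.
\end{proof}

\subsection{Reservation rules}

We color $G$ by the following procedure. Only its first step is random.
\begin{itemize}
\item[\textbf{R0}] Each vertex $v$ reserves each color of $L(v)$ with probability $p$, all choices being independent. Let $R(v)$ be the set of colors reserved by $v$.
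\item[\textbf{R1}] Each vertex $x$ keeps the set $R'(x)=R(x)\setminus\bigcup_{w\in O(x)}R(w)$.
\item[\textbf{R2}] The blocks are colored in order. The vertices of a block $P$ receive distinct colors, and each $x\in P$ takes a color of $R'(x)$ that is not used on $A(P)\cup H(x)$.
\end{itemize}
By \textbf{R1}, a vertex $x$ never receives the color of a vertex of $O(x)$, whichever of the two is colored first. What remains is to show that \textbf{R2} can be carried out.

\begin{definition}[Good block]
A block $P$ is \emph{good} if, for every choice of colors $\psi(w)\in R(w)$ for $w\in A(P)\cup H(P)$, the sets
\[R'(x)\setminus\psi\bigl(A(P)\cup H(x)\bigr),\qquad x\in P,\]
have a system of distinct representatives. Otherwise, $P$ is \emph{bad}.
\end{definition}

\subsection{Verifying that each block is good with high probability}

Fix a block $P$. We consider first a single color, then a set of vertices, and finally Hall's condition.

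\begin{lemma}\label{onecolor}
Let $S\subseteq P$, and let $\alpha$ be a color that lies in $L(x)$ for all $x\in S$. Then
\[\PP\Bigl(\alpha\notin\bigcup_{x\in S}R'(x)\Bigr)\leq e^{-p|S|/2}.\]
\end{lemma}

\begin{proof}
For $x\in S$, let $f_x=1$ if some vertex of $O(x)$ reserves $\alpha$, and let $f_x=1-p$ otherwise. The sets $O(x)$ avoid $P$. By conditioning on the reservations outside $P$, we see that the probability in the statement equals $\EE\bigl[\prod_{x\in S}f_x\bigr]$.

Put $y=p\theta$. By (B2) and \eqref{condition}, the probability $\kappa$ that $f_x=1$ satisfies $\kappa\leq tp\leq e^{-y}/2$. Therefore
\[\EE[f_x^\theta]\leq\kappa+(1-\kappa)e^{-y}=e^{-y}\bigl(1+\kappa(e^y-1)\bigr)\leq e^{-y}\Bigl(1+\frac{1-e^{-y}}{2}\Bigr)\leq e^{-y}\Bigl(1+\frac y2\Bigr)\leq e^{-y/2}.\]
By (B3), the reservation of $\alpha$ by any given vertex affects at most $\theta$ of the functions $f_x$. Finner's inequality now bounds the expectation by $(e^{-y/2})^{|S|/\theta}=e^{-p|S|/2}$.
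\end{proof}

\begin{lemma}\label{manycolors}
Let $S\subseteq P$ have size $a\geq 1$, and let $1\leq b\leq\mu$ be integers. For each $x\in S$, fix a set $K(x)\subseteq L(x)$ of at least $\mu$ colors. Then
\[\PP\Bigl(\,\Bigl|\bigcup_{x\in S}\bigl(R'(x)\cap K(x)\bigr)\Bigr|\leq\mu-b\Bigr)\leq\binom{\mu}{b}e^{-pab/4}.\]
\end{lemma}

\begin{proof}
For a color $\alpha$, let $S_\alpha=\{x\in S:\alpha\in K(x)\}$, and call $|S_\alpha|$ the weight of $\alpha$. Every weight is at most $a$, and the total weight is at least $\mu a$. Let each color of weight at least $a/2$ form a group by itself. Pack the other colors greedily into groups of weight in $[a/2,a)$, until the unused weight is less than $a/2$. Every group has weight at most $a$, so there are more than $\mu-\frac12$ groups. We keep $\mu$ of them.

Call a group \emph{missed} if none of its colors lies in the union in the statement. Reservations of different colors are independent. By Lemma~\ref{onecolor} applied to the sets $S_\alpha$, each group is missed with probability at most $e^{-pa/4}$, independently of the other groups. If the union has at most $\mu-b$ colors, then at least $b$ groups are missed. A union bound over the choice of $b$ groups ends the proof.
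\end{proof}

\begin{lemma}\label{good}
The block $P$ is bad with probability at most $k^{-8}$.
\end{lemma}

\begin{proof}
Write $A=A(P)$ and $H=H(P)$. These sets are disjoint. Reveal $R(w)$ for all $w\in A\cup H$. By Chernoff's bound, the probability that one of these sets has more than $2pk$ colors is at most $(k+h)e^{-pk/3}\leq k^{-60}$. Condition on an outcome in which none does. By (B1) and (B3), this does not affect the joint distribution of the sets $R'(x)$ with $x\in P$.

Let $U=\bigcup_{w\in A}R(w)$. By (B2) and \eqref{condition}, we have $|U|\leq 2pkt\leq k/4$. Fix the colors $\psi(w)\in R(w)$ for $w\in H$, which can be done in at most $(2pk)^h$ ways. For $x\in P$ and $S\subseteq P$, put
\[L'(x)=L(x)\setminus\psi(H(x))\qquad\text{and}\qquad\Gamma(S)=\bigcup_{x\in S}\bigl(R'(x)\cap L'(x)\bigr).\]
By (B2), $|L'(x)|\geq k-c$.

Hall's condition asks that $|\Gamma(S)\setminus\psi(A)|\geq|S|$ for all $S\subseteq P$. There are too many choices of $\psi$ on $A$ for a union bound. However, each of them satisfies $\psi(A)\subseteq U$ and $|\psi(A)|\leq|A|$. So Hall's condition holds for all of them at once if every nonempty $S\subseteq P$ satisfies
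\begin{align}
|\Gamma(S)\setminus U|&\geq|S| &&\text{when } |S|\leq k/4,\label{small}\\
|\Gamma(S)|&\geq|S|+|A| &&\text{when } |S|>k/4.\label{large}
\end{align}
We bound the probability that some set $S$ of a given size $a$ violates its condition. We use that $k^2e^{-pk/16}\leq k^{-10}$.

\textbf{Case 1:} $1\leq a\leq k/4$.\\
The sets $K(x)=L'(x)\setminus U$ have size at least $k-c-k/4\geq\mu:=\lceil k/2\rceil$. Let $b=\mu-a+1$, so that $k/4\leq b\leq\mu$. A set $S$ violates \eqref{small} exactly when the event of Lemma~\ref{manycolors} occurs. There are at most $k^a$ sets $S$, and $\binom{\mu}{b}=\binom{\mu}{a-1}\leq k^a$. The probability is therefore at most
\[k^{2a}e^{-pab/4}\leq\bigl(k^2e^{-pk/16}\bigr)^a\leq k^{-10}.\]

\textbf{Case 2:} $k/4<a\leq|P|$.\\
Take $K(x)=L'(x)$, $\mu=k-c$ and $b=\mu-a-|A|+1\leq\mu$. By (B2), $b\geq|P|-a+1\geq 1$. A set $S$ violates \eqref{large} exactly when the event of Lemma~\ref{manycolors} occurs. There are $\binom{|P|}{|P|-a}\leq k^b$ sets $S$, and $\binom{\mu}{b}\leq k^b$. The probability is therefore at most
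\[k^{2b}e^{-pab/4}\leq\bigl(k^2e^{-pk/16}\bigr)^b\leq k^{-10}.\]

We sum over the at most $k$ values of $a$ and over the choices of $\psi$ on $H$. The block is bad with probability at most $k^{-60}+(400\ln k)^hk^{-9}$, which is at most $k^{-8}$ for large $k$.
\end{proof}

\subsection{Proving the existence of the coloring}

Whether $P$ is bad depends only on the sets $R(v)$ with $v\in D(P)$. By (B4), this event is mutually independent of all but at most $2k^6$ of the events of the same kind. Since $e\cdot k^{-8}\cdot 2k^6\leq 1$, Lemma~\ref{good} and the Local Lemma give an outcome of \textbf{R0} in which every block is good.

For this outcome, we apply \textbf{R2}. When a block $P$ is reached, each $w\in A(P)\cup H(P)$ already has a color in $R'(w)\subseteq R(w)$, by (B1). As $P$ is good, it can be colored. The resulting coloring respects the lists and satisfies the hypothesis of Lemma~\ref{valid}. This proves Theorem~\ref{tech}. \qed

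\section{Proofs of Theorems~\ref{main}, \ref{sparse} and~\ref{minor}}\label{sec4}

\subsection{Coloring with $\Delta+1$ colors}

The girth is only used to limit the number of short paths between two vertices.

\begin{proposition}\label{paths}
There is an absolute constant $C_0$ such that the following holds with $\lambda=\frac{\Delta}{C_0\ln\Delta}$. If $\mad(G)\,\tau(G)\leq\lambda$ and no two vertices are joined by more than $\lambda$ paths of length at most $3$, then $\chi^2_L(G)=\Delta+1$. When $g(G)\geq 7$, the first hypothesis alone suffices.
\end{proposition}

\begin{proof}
The first hypothesis gives $\lambda\geq 2$, hence $\Delta\geq C_0$. In a graph of girth at least $7$, two vertices are joined by at most one path of length at most $3$. This proves the last sentence.

We apply Theorem~\ref{tech} with $h=c=q=0$, $k=\Delta+1$ and $\theta=1/p$. For $C_0$ large, we have $k\geq k_0$ and $p\lambda\leq 400/C_0\leq 1$, so $\theta\geq\lambda\geq 1$. If $w\notin N[u]$, then each neighbor $x$ of $u$ that sees $w$ yields a path of length at most $3$ from $u$ to $w$ with first edge $ux$. Hence $H_u=\emptyset$ for every $u$, and (a) and (b) hold. Finally, $t=3\mad(G)(\tau(G)+1)\leq 5\lambda$. Thus $8tp\,e^{p\theta}\leq 16000e/C_0$, and \eqref{condition} holds for $C_0$ large.
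\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $C=92C_0$ and $\varepsilon=C\ln\Delta/\Delta$. Since $\mad(G)\geq 1$, we have $\varepsilon\leq 3$. Lemma~\ref{taumad} gives $\tau(G)\leq 23/\varepsilon$. So $\mad(G)\,\tau(G)\leq 92/\varepsilon=\lambda$, and Proposition~\ref{paths} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
By Lemma~\ref{tausparse} with $r=1$, the product $\mad(G)\,\tau(G)$ is bounded in terms of $m$. So Proposition~\ref{paths} applies for large $\Delta$.
\end{proof}

\subsection{Graphs of large girth that need $\Delta+2$ colors}

The construction adapts the classical parity argument for edge colorings of regular graphs.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
There is a $\Delta$-regular graph of girth at least $g$ \cite{es}. Its bipartite double cover $J$ is $\Delta$-regular, has girth at least $g$, and has a perfect matching. Fix such a matching and one of its edges $vz$. We build $G$ from $J$ in three steps.
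\begin{enumerate}
\item Subdivide once every edge outside the matching.
\item Delete the $\Delta-1$ edges between $v$ and subdivision vertices. These subdivision vertices become leaves.
\item Identify two of these $\Delta-1$ leaves into a single vertex $y$.
\end{enumerate}
Let $W=V(J)\setminus\{v\}$. Then $|W|$ is odd, the vertices of $W$ have degree $\Delta$ in $G$, and all other vertices have degree at most $2$.

The vertex $v$ has degree $1$ in $G$, so it lies on no cycle. A cycle of $G$ therefore becomes a cycle of $J$ when we rename $y$ as $v$ and suppress the other subdivision vertices. Hence $g(G)\geq g$.

Consider any subgraph of $G$, and give each vertex a charge equal to its degree in that subgraph. Let each vertex of $W$ send $1-\frac{3}{\Delta+1}$ along each of its edges to a subdivision vertex, including $y$. A vertex of $W$ ends with at most $1+\frac{3(\Delta-1)}{\Delta+1}=4-\frac{6}{\Delta+1}$. A subdivision vertex ends with at most $2+2\bigl(1-\frac{3}{\Delta+1}\bigr)=4-\frac{6}{\Delta+1}$, and $v$ ends with at most $1$. Hence $\mad(G)\leq 4-\frac{6}{\Delta+1}$.

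We have $n_W(x)=1$ when $x$ is $v$, $z$, or one of the $\Delta-3$ subdivision vertices that are still leaves. Every other vertex has $n_W(x)=2$. Suppose that $\phi$ is a $2$-distance $(\Delta+1)$-coloring of $G$. Each color $\alpha$ appears exactly once in $N[u]$ for every $u\in W$, so
\[\sum_{x\,:\,\phi(x)=\alpha}n_W(x)=|W|.\]
As $|W|$ is odd, $\alpha$ is used on a vertex with $n_W(x)=1$. There are $\Delta+1$ colors and only $\Delta-1$ such vertices, a contradiction.
\end{proof}

\subsection{Excluding a minor}

The smaller side of the excluded $K_{s,\ell}$ controls the number of extra colors. It plays a similar role in defective coloring \cite{oow}.

\begin{lemma}\label{fewsee}
Let $G$ have no $K_{s,\ell}$ minor and have codegree at most $r$. Let $u$ be a vertex, and let $w_1,\dots,w_{s-1}$ be distinct vertices outside $N[u]$. Then fewer than $q_0:=(\ell+1)s(r+1)$ neighbors of $u$ see all of $w_1,\dots,w_{s-1}$.
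\end{lemma}

\begin{proof}
Suppose that there are at least $q_0$ such neighbors $x$. For each of them, let $T_x$ consist of $x$ and, for each $w_j$ not adjacent to $x$, one common neighbor of $x$ and $w_j$. The set $T_x$ is connected and has at most $s$ vertices. It avoids $u$, and it contains a neighbor of each of $u,w_1,\dots,w_{s-1}$.

If $z\in T_x$, then either $x=z$, or $x$ is a common neighbor of $u$ and $z$. So each vertex lies in at most $r+1$ of the sets $T_x$. Discard the at most $(s-1)(r+1)$ sets that contain some $w_j$. At least $\ell s(r+1)$ sets remain, and each meets at most $s(r+1)$ of them, itself included. We can thus choose $\ell$ pairwise disjoint ones greedily. Together with $u,w_1,\dots,w_{s-1}$, they form a $K_{s,\ell}$ minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minor}]
Let $r=\Delta^{1-\varepsilon}$ and $\delta=\varepsilon/400$, and let $q_0$ be as in Lemma~\ref{fewsee}. We apply Theorem~\ref{tech} with
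\[c=s-2,\qquad \theta=\delta\Delta,\qquad h=\lceil s/\delta\rceil,\qquad q=2^hq_0.\]
Thus $k=\Delta+s-1$. Implied constants below depend only on $s$, $\ell$ and $\varepsilon$, and $\Delta$ is large. In particular, $\theta\geq 1$ and $q=O(r)=o(\Delta)$.

Let $u$ be a vertex, and let $X\subseteq H_u$ with $|X|\leq h$. By Lemma~\ref{fewsee} applied to the $(s-1)$-subsets of $X$, at most $q$ neighbors of $u$ see more than $c$ vertices of $X$. So there are at most $(s-2)\Delta+hq<s\Delta$ pairs $(x,w)\in N(u)\times X$ in which $x$ sees $w$. If $|X|=h$, then by the definition of heavy vertices there are more than $h\delta\Delta\geq s\Delta$ such pairs, which is impossible. Hence $|H_u|<h$, which gives (a). Taking $X=H_u$ gives (b).

The graph $G$ has no subdivision of $K_{s+\ell}$, so it is $m$-sparse with $m=O(1)$. By Lemma~\ref{tausparse}, $\tau(G)=O(r)$, and therefore $t=O(r)$. Moreover, $p\theta\leq\frac{\varepsilon}{2}\ln k$. It follows that
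\[8tp\,e^{p\theta}=O\Bigl(\Delta^{1-\varepsilon}\cdot\frac{\ln\Delta}{\Delta}\cdot\Delta^{\varepsilon/2}\Bigr)=o(1).\]
So \eqref{condition} holds, and $\chi^2_L(G)\leq\Delta+s-1$.

For sharpness we use a construction of Charpentier, described in \cite{blp}. Let $\Delta\geq s$. Take $K_{s-1,\Delta}$ with sides $\{u,w_1,\dots,w_{s-2}\}$ and $\{z,x_1,\dots,x_{\Delta-1}\}$, and subdivide every edge $w_jx_i$ once. The result has maximum degree $\Delta$ and girth $5$. Its treewidth is at most $s-1$, so it has neither a $K_{s,s}$ minor nor a $K_{s+1}$ minor. For $s=3$ it is planar. Its $\Delta+s-1$ original vertices pairwise see each other. Hence the bounds of Theorem~\ref{minor} and Corollary~\ref{surfaces} are attained.
\end{proof}

\end{document}
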